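# Phase Separation of Interacting Two-Component Bosons at Weak Exchange: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component hard-core bosons on the square lattice are studied near the Mott insulating filling. We prove that they phase separate when the exchange is sufficiently weak compared with the hopping $t$. The ground-state energy is exactly linear in the hole density up to a value $\delta_c$, and the hole density jumps from $0$ to $\delta_c$ as a function of the chemical potential. For an Ising exchange $W$,
$$\delta_c\sim[W\ln(t/W)/16\pi t]^{1/2},$$
uniformly in the intersite repulsion. This exceeds the Gutzwiller value by a divergent factor. The Ising correlations of the hole-rich phase stay small down to $\delta_c$. The theorem also allows a sign-free transverse exchange of any relative strength. It therefore includes the isotropic boson $t$-$J$ model, which simulations at moderate exchange find to be homogeneous.

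**Keywords:** Mott transition, two-component bosons, boson $t$-$J$ model, phase separation, Peierls argument

## §1. Introduction

Doped Mott insulators of two-component bosons have been studied mainly by numerical methods. Following Imada's cluster study [1], Motome and Imada [2] examined a model with Ising exchange $W$ and intersite repulsion $V$. Their Gutzwiller analysis gave a discontinuous transition into a phase-separated state near filling $n=1$. Their Monte Carlo data also showed phase separation, but indicated a continuous divergence of the Ising correlation length at its onset. They asked whether a large $V$ or a transverse exchange could shrink the phase-separated region to a point.

Later simulations included a transverse exchange. Boninsegni [3] found the isotropic model to be homogeneous for exchange below about $1.5t$. Boninsegni and Prokof'ev [4] observed separation into an antiferromagnet and a hole-rich superfluid in the easy-axis case, with $\delta_c\to0$ at the isotropic point. They argued that arbitrarily weak anisotropy suffices.

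At weak exchange one expects the holes to polarize their surroundings, as in Nagaoka's mechanism [5], and to collect in a ferromagnetic region. This picture is due to Visscher and to Emery, Kivelson and Lin for fermions [6]. It rests on comparing trial states. Even an asymptotically exact comparison cannot exclude droplets or stripes whose energy differs only at higher order. Segregation has been proved for the Falicov–Kimball model [7], but we know of no proof for the present bosons.

The first purpose of this paper is to prove exact phase separation at weak exchange. The second is to find the asymptotic phase boundary and the Ising correlations next to it. The third is to determine the effects of $V$ and of the transverse exchange.

The model is defined in §2 and the tools are prepared in §3. The theorem is stated and proved in §4. It is compared with earlier work in §5, and §6 is a summary.

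## §2. Model

On an $L\times L$ torus $\Lambda$, each site is empty or holds one boson of component $\pm$. The Hamiltonian is
$$
\mathcal H=\sum_{\langle ij\rangle}\Big[-t\sum_{s=\pm}(\tilde a^\dagger_{is}\tilde a_{js}+{\rm h.c.})+Vn_in_j+WS^z_iS^z_j-J_\perp(S^x_iS^x_j+S^y_iS^y_j)\Big],
$$
where $\tilde a$ respects the hard core. We put $J=|W|+J_\perp$ and assume
$$
J_\perp\ge0,\qquad W+J_\perp\ge\tau J,\qquad V\ge-J \tag{2.1}
$$
for a fixed $\tau>0$. For $W\ge0$ one can take $\tau=1$. The following cases are included.

(a) $J_\perp=0$ is the model of ref. 2, and $J_\perp=V=0$ is the boson $t$-$J_z$ model [1].

(b) $V=-W/4$ is the model of ref. 4. Its isotropic point is $J_\perp=W$.

Let $e(\delta)$ be the ground-state energy per site at hole density $\delta=1-n$ in the thermodynamic limit. It is convex. Write $e(0)=2V+e_0$, where $e_0$ is the energy of the hole-free XXZ magnet. Polarizing this magnet along $x$ costs
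$$
w=-J_\perp/2-e_0
$$
per site. In case (a), $w=W/2$.

On a bond without holes, the exchange equals
$$
\tfrac12J_\perp(1-\mathcal P_{ij})-\tfrac14J_\perp+(W+J_\perp)S^z_iS^z_j, \tag{2.2}
$$
where $\mathcal P_{ij}$ swaps the two sites. Let $\sigma_i=2S_i^z$, and try the amplitude $\prod(1-\vartheta\sigma_i\sigma_j)^{1/2}$ over a dimer covering. The last term of (2.2) gains order $\tau J\vartheta$ per site, while the first costs $O(J\vartheta^2)$. Hence $c\tau^2J\le w\le CJ$.

## §3. Methods

### 3.1 Representation by probabilities

Set $t=1$ and $h_i=1-n_i$, and let $N=\sum h_i$. Subtracting the hole-free ground-state energy from $\mathcal H+(4+4V-\mu)N$ gives
$$
K=\sum_b(T_b+X_b)-\mu N,\qquad T_b=D_b+Uh_ih_j,\qquad U=2+\max(V,0).
$$
Here $b=\langle ij\rangle$, and $D_b$ is the hopping term plus $h_in_j+n_ih_j$. The operator $X_b$ is the exchange plus $\min(V,0)h_ih_j$, minus the mean exchange energy per bond of the hole-free ground state. Thus $\|X_b\|\le CJ$. The lowest eigenvalue $E_0$ of $K$ satisfies $E_0\le0$.

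The off-diagonal elements of $K$ are nonpositive. Therefore $E_0$ is the minimum of $K(P)=\langle\sqrt P,K\sqrt P\rangle$ over probabilities $P$ on configurations $\omega$. In this form
$$
D_b(P)=\sum_{\omega:\,h_i=1}\big(\sqrt{P(\omega)}-\sqrt{P(\omega^{ij})}\big)^2,
$$
where $\omega^{ij}$ has the two sites swapped. Every local energy is convex and homogeneous of degree one in $P$.

The symbols $K_A$, $T_A$ and $N_A$ refer to bonds and sites inside $A$. In inequalities, $K_A$, $T_A$ and $D_b$ denote their values in $P$. We write $|\partial A|$ for the number of bonds leaving $A$.

Let $\mathsf H(P,P')=\|\sqrt P-\sqrt{P'}\|_2$. We use three elementary facts.

**(F1)** $\mathsf H^2$ is jointly convex, so it does not increase under a Markov kernel. In particular, hopping and exchange energies on a bond do not increase under marginalization or random operations elsewhere. Also, $D_b$ does not increase when components are forgotten.

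**(F2)** For $p,p'\ge0$ and probability vectors $k,k'$,
$$
\mathsf H^2(pk,p'k')=(\sqrt p-\sqrt{p'})^2+\sqrt{pp'}\,\mathsf H^2(k,k').
$$
If $k,k'$ describe independent coins with probabilities $\sin^2\theta_m$ and $\sin^2\theta'_m$, then $\mathsf H^2(k,k')\le\sum_m(\theta_m-\theta'_m)^2$. This is a form of the IMS localization formula.

**(F3)** If $P_\theta=P\cos^2\theta+P'\sin^2\theta$, then $\mathsf H(P_\theta,P_{\theta'})\le|\theta-\theta'|\,\mathsf H(P,P')$. This follows by differentiating $\sqrt{P_\theta}$ and using the Schwarz inequality.

### 3.2 Exchange of components by a hole

The next estimate is a path comparison of the kind used for exclusion processes and the fifteen puzzle [8].

**Lemma 1.** Let $\Pi_1,\dots,\Pi_n$ be plaquettes, consecutive ones sharing a bond. Let $o,j,z$ be distinct sites with $o\in\Pi_1$ and $j,z\in\bigcup\Pi_k$. Then
$$
G(o;j,z):=\sum_{\omega:\,h_o=1}\big(\sqrt{P(\omega)}-\sqrt{P(\omega^{jz})}\big)^2\le Cn\sum_k\sum_{b\subset\Pi_k}D_b .
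$$

*Proof.* On a plaquette containing a hole, all arrangements of the same contents are connected by hole moves. For one hole, this holds because every arrangement of three two-valued components is a cyclic shift of every other. For more holes it is immediate. Thus any permutation of such a plaquette costs at most $C\sum_{b\subset\Pi}D_b$.

Suppose the chain meets $j$ no later than $z$. Move the hole from one shared bond to the next until a plaquette containing $j$ is reached. Then carry the hole and the content of $j$ together until a plaquette containing $z$ is reached. Swap that content with the content of $z$, and undo the earlier moves.

The product of these at most $2n$ permutations is the transposition $(jz)$. The Schwarz inequality gives the claim. ∎

Consider a square $c$ of side $a$ containing $n\ge1$ holes. Let $m_c$ be the average of $\sigma_i$ over $c$. Route the chains $o\to j\to z$ along rows and then columns. For uniformly chosen $o,j,z$, a given plaquette is used with probability at most $C/a$. Therefore
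$$
\operatorname{avg}_{j,z}\mathsf H^2(P,P^{jz})\le C(a^2T_c+n/a^2).
$$
The last term covers holes at $j$ or $z$.

The transposition $(jz)$ turns $\sigma_i\sigma_j$ into $\sigma_i\sigma_z$, and $\|P-P'\|_1\le2\mathsf H(P,P')$. Averaging over $z$ gives, for $i\ne j$,
$$
|\langle\sigma_i\sigma_j\rangle-\langle\sigma_im_c\rangle|\le\epsilon_j,\qquad \operatorname{avg}_j\epsilon_j\le C(a^2T_c+n/a^2)^{1/2}. \tag{3.1}
$$

### 3.3 Dilute holes and hole-free regions

The logarithm in our result is that of the two-dimensional Bose gas [9, 10]. We need only a few-body lattice version, which we prove by adapting the method of Dyson and of Lieb and Yngvason [9].

Let $E(n,d)$ be the minimum of $T$ for $n$ holes in a square of side $d$, with $U=2$. By (F1), we may forget the components. Then $T$ is $\sum_k\|\nabla_k\psi\|^2$ for a symmetric function $\psi(x_1,\dots,x_n)$ that vanishes at coincidences. In particular, $E$ is superadditive in $n$.

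**Lemma 2.**

(a) For fixed $n$ and $d\to\infty$, $E(n,d)\ge(2\pi-o(1))\,n(n-1)/(d^2\ln d)$.

(b) For all $n$ and all powers of two $d\ge2$, $E(n,d)\ge c\,n(n-1)/(d^2\ln d)$.

*Proof.* (a) The potential kernel of $\mathbb Z^2$ is $(2/\pi)\ln|x|+{\rm const}+O(|x|^{-2})$ [11]. One quarter of its gradient is a unit flow out of the origin. Cut this flow off smoothly between radii $\beta d/2$ and $\beta d$. Its squared norm is then at most $(2\pi)^{-1}\ln d+C$. Its sink $\nu$ has total mass one and satisfies $\|\nu\|_2\le C/(\beta d)$.

Summation by parts gives, whenever $f(0)=0$,
$$
\Big(\sum\nu f\Big)^2\le\big[(2\pi)^{-1}\ln d+C\big]\sum_{|x|\le\beta d+2}|\nabla f|^2 .
$$
Apply this in the variable $x_k$, around each other hole farther than $2\beta d+4$ from the walls and from the remaining holes. These discs are disjoint.

We may assume that the energy of the normalized $\psi\ge0$ is $O(1/(d^2\ln d))$. The Poincaré inequality then gives $\|\psi-d^{-n}\|_2=o(1)$. For the constant function, each ordered pair contributes at least $(1-Cn\beta)/d^2$ to the summed left side. The bound on $\|\nu\|_2$ shows that replacing the constant by $\psi$ changes this by $o(d^{-2})$. Let $d\to\infty$ and then $\beta\to0$.

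(b) Since $E(2,d)>0$ for every $d$, part (a) and superadditivity give $E(n,d)\ge c(n-1)_+/(d^2\ln d)$. This suffices for $n<8$. Otherwise, divide the square into $k$ equal squares, where $k$ is a power of four with $n/8<k\le n/2$. Dropping the bonds between them gives $E(n,d)\ge c(n-k)k/(d^2\ln d)$. ∎

**Lemma 3.** If $A$ contains no holes, then $\sum_{b\subset A}X_b\ge-CJ|\partial A|$.

*Proof.* Extend a state on $A$ by the restriction to $A^c$ of a translation-invariant hole-free ground state. The complement and the connecting bonds contribute $O(J|\partial A|)$. The total is nonnegative. ∎

## §4. Results

### 4.1 The phase boundary

Define
$$
\delta_*=\Big[\frac{w\ln(t/w)}{8\pi t}\Big]^{1/2},\qquad \mu_*=\Big[\frac{32\pi tw}{\ln(t/w)}\Big]^{1/2}.
$$
Let $S(\mathbf k)=L^{-2}\sum_{i,j}e^{i\mathbf k\cdot\mathbf r_{ij}}\langle S_i^zS_j^z\rangle$.

**Theorem.** For all $\tau,\eta>0$ there is $J_0>0$ with the following property. If (2.1) holds and $0<J\le J_0t$, there are $\delta_c$ and $\mu_c<\mu_1$ such that:

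1. The energy is exactly linear,
$$e(\delta)=e(0)-(4t+4V-\mu_c)\delta\qquad(0\le\delta\le\delta_c),$$
and this formula holds on no larger interval. The hole density jumps from $0$ to $\delta_c$ at $\mu=\mu_c$.
2. $|\delta_c/\delta_*-1|\le\eta$ and $|\mu_c/\mu_*-1|\le\eta$.
3. Let $\mu_c<\mu\le\mu_1$. For all large $L$ divisible by a certain fixed integer, every ground state of $K$ satisfies $S(\mathbf k)/L^2\le\eta$ for all $\mathbf k$. Its mean nearest-neighbor correlation $\langle S^z_iS^z_j\rangle$ has modulus at most $\eta$.

The proof compares a ground state with the state obtained by filling one of its voids with an independent copy of that same ground state. The unknown bulk energies then cancel exactly, and only surface terms remain.

With $t=1$, put
$$\lambda=\ln(1/w),\qquad g=8\pi/\lambda,\qquad \xi=\mu_*^{-1/2}.$$
Then $w=g\delta_*^2$, $\mu_*=2g\delta_*$ and $w\xi^2=\delta_*/2$. We use four nested partitions into squares whose sides are powers of two.

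| Name | Side |
|---|---|
| cell | $a$, with $n_0\le n_*:=\delta_*a^2<4n_0$ |
| tile | $s\in(\kappa\xi/2,\kappa\xi]$ |
| block | $\ell\in(\kappa_0\xi/2,\kappa_0\xi]$ |
| superblock | $M\ell$ |

The parameters are fixed in this order: $\kappa_0$ small; $\kappa\ll\kappa_0$; $\alpha_0$ small and $M$ large; $\varepsilon$ small; $n_0$ large; $J$ small; $L$ large. The symbol $o(1)$ refers to the last two choices.

Constants $C,c$ depend only on $\tau$ and, once it is fixed, on $\kappa_0$. Constants $C_\kappa$ may also depend on $\kappa$. None depends on $V$.

Throughout, $|\mu/\mu_*-1|\le\varepsilon$ and $\mu_1=(1+\varepsilon)\mu_*$. The energy $u=w\ell^2$ is comparable to $\delta_*$. For a union $A$ of cells, define
$$
r_A=\frac{N_A}{\delta_*|A|},\qquad F_c=(r_c-1)^2+m_c^2,
$$
$$
Y_A=\operatorname{avg}_{c\subset A}F_c,\qquad Z_A=\operatorname{avg}_{c\subset A}\min\{(r_c-1)^2,1\}.
$$
Jensen's inequality gives $Z_A\ge(1-r_A)_+^2$ and $Y_A\ge(r_A-1)^2+m_A^2$.

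### 4.2 Variational estimate and local lower bounds

**Lemma 4.** $E_0/L^2\le w[1-(\mu/\mu_*)^2+o(1)]$.

*Proof.* Divide the torus into boxes of side $L_0\simeq\lambda\delta_*^{-1/2}$. Put $n=\lfloor\rho L_0^2\rfloor\simeq\lambda^2\mu/\mu_*$ holes in each, where $\rho=\delta_*\mu/\mu_*$. Polarize the bosons along $x$, and take
$$
\psi=\prod_kv(x_k)\prod_{k<l}f(x_k-x_l).
$$
Here $v$ is normalized, vanishes at the walls, and is constant outside a layer of relative width $\lambda^{-1/4}$. We take $f(0)=0$ and otherwise $f(x)=\min(1,\ln|x|/\ln\varrho)$, with $\varrho=\lambda^{-2}\delta_*^{-1/2}$.

No two holes are adjacent, so $U$ does not enter. The squared norm is at least $1-Cn^2\varrho^2/L_0^2=1-o(1)$.

Since $\sum|\nabla f|^2=(1+o(1))g$, the pair terms give $(1+o(1))g\rho^2$ per site. The three-body terms are smaller by $O(n\varrho^2/L_0^2)$. The gradient of $v$ contributes $O(\delta_*^2\lambda^{-7/4})=o(w)$. Mixed terms are negligible by the Schwarz inequality. The exchange contributes $w+O(J\rho)$. Adding $-\mu\rho$ proves the claim. ∎

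**Lemma 5.** For a union $A$ of cells,
$$
K_A\ge T_A-2\mu_*\langle N_A\rangle-CJ|\partial A|, \tag{4.1}
$$
$$
K_A\ge cwa^2\sum_{c\subset A}\langle F_c1_{N_c\ge1}\rangle-(\mu-\mu_*+\varepsilon^2\mu_*)\langle N_A\rangle-CJ|\partial A|. \tag{4.2}
$$
Suppose $A$ is a disjoint union of rectangles $A_m$, each made of one or two squares of side $d\in\{s,\ell\}$. Then
$$
\mu_*\sum_m\langle N_{A_m}Z_{A_m}\rangle\le C\big(K_A+CJ|\partial A|\big)+C(d^2/\xi^2+\varepsilon)\mu_*\langle N_A\rangle. \tag{4.3}
$$

*Proof.* For (4.1), fix the hole positions and apply Lemma 3 to the occupied sites. The extra error $CJN_A$ is $o(\mu_*)N_A$.

For (4.2), drop $T_b$ on bonds between cells and fix all the numbers $N_c$. Apply Lemma 3 to the union of the cells without holes. The boundary errors are $CJ|\partial A|$, plus $CJa=o(wa^2)$ for each remaining cell.

In a cell with $n\ge1$ holes, (2.2) and (3.1) give
$$
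\sum_{b\subset c}X_b\ge wa^2(1+c\langle m_c^2\rangle)-CJ\big[a+n+a^2(a^2T_c+n/a^2)^{1/2}\big].
$$
For any fixed $\varepsilon_1>0$,
$$CJa^3T_c^{1/2}\le\varepsilon_1T_c+C'J^2a^6/\varepsilon_1.$$
Since $wa^4=gn_*^2\to0$, the last term is $o(wa^2)$. At $\mu=\mu_*$, writing $r=r_c$, we obtain
$$
\frac{K_c}{wa^2}\ge(1-\varepsilon_1)\frac{E(n,a)}{wa^2}-2r+1+c\langle m_c^2\rangle-o(1)(1+r^2).
$$

Note that $2\pi/\ln a=(1+o(1))g$. If $r$ exceeds a suitable constant $r_1$, Lemma 2(b) bounds the right side below by $c\langle F_c\rangle$.

If $r\le r_1$, only finitely many $n$ occur, and Lemma 2(a) gives $E(n,a)/wa^2\ge r^2-r/n_*-o(1)$. Choose $\varepsilon_1$ and $1/n_0$ so that the total error is at most $\varepsilon^2$. For $r\le1/2$ it is absorbed by $(r-1)^2/2$. For $r>1/2$ it is at most $\varepsilon^2\mu_*n/wa^2$. This proves (4.2).

For (4.3), the Poincaré inequality on $A_m$ implies, for any weight $0\le\phi\le1$,
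$$
(\operatorname{avg}\phi)\,\|f\|^2\le2\sum\phi f^2+Cd^2\|\nabla f\|^2 .
$$
Apply this to the amplitude of one hole, with the others fixed. Let $\phi(x)$ be the value of $\min\{(r_c-1)^2,1\}$ in the cell of $x$ when that hole is placed at $x$. Then $|\operatorname{avg}\phi-Z_{A_m}|\le2/n_*$.

Sum over the holes and use $r\min\{(r-1)^2,1\}\le2(r-1)^2$. This gives
$$
\mu_*\langle N_{A_m}Z_{A_m}\rangle\le Cwa^2\sum_{c\subset A_m}\langle F_c1_{N_c\ge1}\rangle+C\frac{d^2}{\xi^2}T_{A_m}+\frac{2\mu_*}{n_*}\langle N_{A_m}\rangle .
$$
Now sum over $m$ and insert (4.1) and (4.2). ∎

Fix $\kappa_0$ so that the coefficient of $\mu_*\langle N_A\rangle$ in (4.3) is below $1/50$. For a state in which every $r_{A_m}\le4/5$, we have $Z_{A_m}\ge1/25$, and therefore
$$
K_A\ge c\mu_*\langle N_A\rangle-CJ|\partial A|. \tag{4.4}
$$
This estimate has no error proportional to the area.

Let $k_A$ be $K_A$ plus half the energy of the bonds leaving $A$. It is additive in $A$. Define the *excess energy*
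$$
x(A)=k_A+C_0\varepsilon w|A| .
$$
We use (4.2) for single cells, together with $r\le2+(r-1)^2$. For a suitable constant $C_0$ this gives
$$
x(A)\ge cwa^2\sum_{c\subset A}\langle F_c1_{N_c\ge1}\rangle\ge0,\qquad T_A+\mu_*\langle N_A\rangle\le C\big(w|A|+x(A)\big). \tag{4.5}
$$

Call a square *sparse* if $r\le1/40$, and *dense* if $r\ge3/4$.

**Lemma 6.** Divide a rectangle $S$ into squares of side $d\in\{s,\ell\}$. The probability that they are neither all sparse nor all dense is at most $Cx(S)/(wd^2)$. Moreover, for a tile $A$,
$$
\langle Y_A\rangle\le C\big[\kappa^2+\varepsilon+x(A)/(ws^2)\big]+2P(r_A<1/2). \tag{4.6}
$$

*Proof.* On the event in question, either some square is neither sparse nor dense, or a sparse square is adjacent to a dense one. In both cases, some rectangle $A$ of one or two squares has $r_A\in[1/40,4/5]$ or $r_A>3/2$.

In each such sector of $N_A$, (4.4) or (4.2) gives $K_A\ge cwd^2$. In every sector, $K_A\ge-C\varepsilon wd^2$. Since $K_A$ conserves $N_A$, these sectors have total probability at most $Cx(A)/(wd^2)$, provided $C_0$ was taken large enough. Sum over $A$.

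For (4.6), cells with holes are controlled by (4.5). The other cells have $F_c\le2$. Their fraction is at most $Z_A\le2r_AZ_A+1_{r_A<1/2}$, and (4.3) bounds $\langle r_AZ_A\rangle$. ∎

### 4.3 Gluing two states

**Lemma 7.** Let $R$ be a union of blocks. Let $\Sigma$ be the union of the tiles within distance $10s$ of its boundary. For any probabilities $P,P'$ there is a probability $\tilde P$ with
$$
K(\tilde P)\le k_{R^c}(P)+k_R(P')+C\sum_{\text{tiles }A\subset\Sigma}\big[ws^2+x_P(A)+x_{P'}(A)+\delta_*\langle Y_A\rangle_P+\delta_*\langle Y_A\rangle_{P'}\big].
$$

*Proof.* Start with the product $P_0$ of the marginal of $P$ on $R^c$ and the marginal of $P'$ on $R$. Let $d_i$ be the sup-norm distance from $i$ to the opposite side. We perform three random operations. All their profiles have slope at most $C/s$.

1. At each occupied site, redraw the component uniformly with probability $\sin^2\theta_i$. Here $\theta_i=\pi/2$ for $d_i\le2s$, and $\theta_i=0$ for $d_i\ge3s$. Call the result $P_1$.
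2. With probability $\sin^2\theta'_i$, redraw the whole site: a hole with probability $\delta_*$, otherwise a boson of uniform component. Here $\theta'_i=\pi/2$ for $d_i\le s/2$, and $\theta'_i=0$ for $d_i\ge s$. Call the result $P_2$.
3. Replace each hole $i$ by a boson of uniform component with probability $\sin^2\varphi_i$, where
$$
\varphi_i=\frac\pi2\chi_i\max_{j\ne i:\,h_j=1}\Big(1-\frac{\ln|i-j|}{\ln\varrho}\Big)_+,\qquad \varrho=\delta_*^{-1/4}.
$$
Here $0\le\chi_i\le1$, with $\chi_i=1$ for $d_i\le s$ and $\chi_i=0$ for $d_i\ge2s$. Call the result $\tilde P$.

By (F1), no bond energy increases outside $\Sigma$. Inside $\Sigma$, the exchange is $O(w|\Sigma|)$, and the original energy is at least $-Cw|\Sigma|$. The third operation removes every adjacent pair of holes touching $\{\theta'>0\}$, so the $U$ term does not increase. It remains to bound $\sum D_b$ on $\Sigma$.

*Operations 1 and 2.* If the angles at the two ends of $b=\langle ij\rangle$ agree, the operation commutes with the swap and does not increase $D_b$. For operation 2 we use that the components at both ends are already uniform, so that $D_b=\frac12\mathsf H^2(P,P^{ij})$. Bonds crossing the boundary of $R$ have $D_b(P_2)=0$.

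If the angles differ, (F3) shows that $\sqrt{D_b}$ increases by at most $C/s$ times the distance $\mathsf H$ between the state and the state with site $j$ redrawn. In operation 1 this distance is restricted to the event $h_i=1$. In operation 2 we choose the end $j$ with $\theta'_j>0$.

To bound this distance, suppose $j\notin R$; the other side is symmetric. Let $A'$ be the tile containing $i$ in operation 1, or $j$ in operation 2. Let $A\subset R$ be a tile nearest to $A'$.

The redrawing concerns two states, with target probabilities $\pi_1,\pi_2$. Let $\rho_1,\rho_2$ be their frequencies in $A$. Let $\zeta$ be the configuration on $R^c\setminus\{j\}$, and let $\bar P$ be the marginal on $R^c$. Define
$$
G_{12}(\zeta)=\operatorname{avg}_{z\in A}P(\zeta,\ \omega_j=1,\ \omega_z=2),
$$
and define $G_{21}$ similarly. By (F1),
$$
\mathsf H^2(G_{12},G_{21})\le\operatorname{avg}_z\mathsf H^2(P,P^{jz}),\qquad \mathsf H^2\big(G_{12},\pi_2\bar P(\cdot,1)\big)\le\langle(\sqrt{\rho_2}-\sqrt{\pi_2})^2\rangle ,
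$$
and likewise with $1$ and $2$ exchanged.

The squared distance we want is at most $2\mathsf H^2(\pi_2\bar P(\cdot,1),\pi_1\bar P(\cdot,2))$. It is therefore at most
$$
C\operatorname{avg}_z\mathsf H^2(P,P^{jz})+C\sum_{m=1,2}\langle(\sqrt{\rho_m}-\sqrt{\pi_m})^2\rangle . \tag{4.7}
$$
In operation 1, all these sums are restricted to $h_i=1$.

For operation 1, apply Lemma 1 along a row and then a column. Summing over $i\in A'$ bounds the first term of (4.7) by $Cs^2$ times $T$ in a neighborhood of size $O(s)$. The second term sums to at most
$$
C\langle N_{A'}\min(1,Y_A+\delta_*^2)\rangle\le C\delta_*s^2\langle Y_A+Y_{A'}+\delta_*^2\rangle .
$$

For operation 2, the tiles $A$ and $A'$ touch. All components in their bounding rectangle have been redrawn or integrated out, so we may forget them before applying (4.7). The transposition $(jz)$ is then a product of $O(s)$ hole moves along a row and a column. Its cost sums to $Cs^2T$ as before. The second term sums to at most $C\delta_*s^2\langle Y_A\rangle$.

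Multiplying by $C/s^2$ and using (4.5) gives the asserted bound for these two operations.

*Operation 3.* By (F1) and (F2), the increase of $\sum D_b$ is bounded by the expected sum of the squared changes of the angles $\varphi$ under all hops. Since $\varrho\ln\varrho\ll s$, it is at most
$$
\frac C{\lambda^2}\sum_{0<|i-j|\le2\varrho,\ d_i\le3s}\frac{\langle h_ih_j\rangle_{P_2}}{|i-j|^2}.
$$
Pairs containing a redrawn hole contribute at most $C\lambda^{-1}\delta_*(\langle N_\Sigma\rangle+\delta_*|\Sigma|)$. This is at most $C(\mu_*\langle N_\Sigma\rangle+w|\Sigma|)$.

Every other pair lies on one side of the boundary and comes from $P$ or $P'$. Apply Lemma 2(b) on shifted partitions. It bounds the expected number of these pairs within distance $d$ by $Cd^2\ln(2d)\,[T_\Sigma(P)+T_\Sigma(P')]$. Summing over powers of two $d\le4\varrho$ gives $C[T_\Sigma(P)+T_\Sigma(P')]$. Finally, use (4.5). ∎

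### 4.4 Exclusion of voids

For a translation-invariant $P$, let $\alpha(P)=P(r_B\le1/2)$, where $B$ is a block.

**Proposition 8.** Let $P$ be a translation-invariant minimizer of $K$, and suppose $E_0\le-u$. If $\alpha(P)\le\alpha_0$, then $\alpha(P)\le CM^2\varepsilon$.

The proof is a Peierls argument with coarse-grained labels, as in the classical liquid–vapor problem [12]. Here labeling costs kinetic energy, so we label only the region that we explore.

*Proof.* **Labels.** Let $B^+$ be the $3\times3$ array of blocks centered on $B$. Take a weight $0\le\chi_B\le1$ that equals one on $B$, is supported in the interior of $B^+$, and has slope at most $C/\ell$. Put
$$y_B=\frac{1}{\delta_*\ell^2}\sum_i\chi_B(i)h_i.$$
Label $B$ *liquid* with probability $\sin^2\vartheta(y_B)$, and *void* otherwise. The angle $\vartheta$ rises linearly from $0$ at $y=1/4$ to $\pi/2$ at $y=1/2$.

A void label forces $r_B\le1/2$. A liquid label forces $r_{B^+}\ge1/36$.

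A hop changes $y_B$ by at most $C/(\delta_*\ell^3)$. By (F2), conditioning on one label raises the mean energy by at most
$$
C\langle N_{B^+}\rangle/(\delta_*\ell^3)^2\le C\lambda^{-2}\mu_*\langle N_{B^+}\rangle . \tag{4.8}
$$

Suppose adjacent blocks $B,B'$ have different labels. Then the blocks of $B^+\cup B'^+$ are neither all sparse nor all dense. By Lemma 6 and bounded overlap, there is a constant $\gamma>0$ with the following property in the conditioned state. If a region contains the neighborhoods $B^+\cup B'^+$ of $k$ such pairs, its excess energy is at least $100\gamma ku$.

For a superblock $Q$, let $Q^+$ be $Q$ enlarged by two layers of blocks. Call a labeled superblock *hot* if $x(Q^+)\ge\gamma Mu$ in the current conditioned state.

If $Q$ is not hot, fewer than $M/100$ pairs involving its blocks disagree. Hence all but $M/100$ of its rows, and all but $M/100$ of its columns, are uniformly labeled. These rows and columns intersect, so they share a label. We call it the *color* of $Q$.

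**Exploration.** Start with an empty cluster $\mathcal C$ and a collar consisting of one fixed superblock $Q_0$. Label the blocks of $Q_0$.

Whenever a collar superblock is hot or has void color, move it into $\mathcal C$. Add its unlabeled neighbors, including diagonal ones, to the collar, and label their blocks. Stop when no such superblock remains.

Let $P_o$ be the final conditioned state, and let $\mathbb E$ denote the average over outcomes. Let $p$ be the number of superblocks that entered $\mathcal C$ while hot. Let $q$ be the number of other members of $\mathcal C$ containing a liquid label.

A superblock of void color cannot share an edge with the final collar. It would produce at least $0.98M$ disagreeing pairs and make its neighbor hot. Therefore every member of $\mathcal C$ sharing an edge with the collar entered while hot. If $\mathcal C\ne\emptyset$, the collar has at most $8p$ members.

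**Choice of the seam.** For each $Q\in\mathcal C$ touching the collar, consider its enlargements by $n$ layers of blocks, with $M/4\le n\le M/2$. The outermost rings of these enlargements are disjoint.

The nonuniform rows and columns of the neighboring collar superblocks exclude at most $12M/100$ values of $n$. For each remaining value, all ring blocks in the collar are liquid. At least $M/8$ values remain, and the collar is not hot. We can therefore choose $n$ so that also
$$
\sum_{B\in\text{ring}\,\cap\,\text{collar}}x(B^+)\le Cu .
$$

Let $R$ be the union of $\mathcal C$ and the chosen enlargements. It contains $Q^+$ for every $Q\in\mathcal C$. Its boundary blocks are liquid, their number is at most $CMp$, and their values $x(B^+)$ sum to at most $Cup$.

**Refilling.** Apply Lemma 7 with $P_o$ outside $R$ and the original $P$ inside $R$. Translation invariance gives the exact identity
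$$
k_R(P)=E_0|R|/L^2\le0 .
$$
It also gives $x_P(A)\le C_0\varepsilon w|A|$.

Each tile of $\Sigma$ lies in $B^+$ for some boundary block $B$, and there are at most $C/\kappa$ such tiles per boundary block. For such a tile $A$, Lemma 6 gives
$$
P_o(r_A<1/2)\le C_\kappa x_{P_o}(B^+)/u,\qquad P(r_A<1/2)\le\alpha(P)+C_\kappa\varepsilon .
$$
By (4.6), the gluing error is at most
$$
u\,p\,\big[C\kappa M+C_\kappa(\alpha_0+\varepsilon)M+C_\kappa\big]. \tag{4.9}
$$
If $R$ is empty or equals $\Lambda$, no gluing is needed.

**Energy removed.** Call the collar superblocks and the $p+q$ superblocks above *active*. There are at most $9p+q+1$ of them. Let $A_1$ be the part of $R$ covered by their enlargements $Q^+$, and let $A_0=R\setminus A_1$.

Every block of $A_0$ is void, and $|\partial A_0|\le CM\ell(p+q+1)$. By (4.4),
$$
k_R(P_o)\ge c\mu_*\langle N_{A_0}\rangle+x(A_1)-C\varepsilon M^2u\,(p+q+1).
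$$

Next, sum (4.8) over all labeled blocks. The holes in $A_0$ are paid for by the first term above. The other holes are bounded by (4.5), using that the collar is not hot. Their cost is at most $C\varepsilon\,\mathbb E[x(A_1)+M^2u(p+q+1)]$.

By convexity, further conditioning cannot lower the mean of $x(Q^+)$. Thus the energy of a hot superblock at its time of entry remains available on average. Each of the other $q$ superblocks contains a disagreeing pair. Since a block lies in at most four enlargements,
$$
\mathbb E\,x(A_1)\ge\tfrac14\gamma u\,\mathbb E(Mp+100q).
$$

Every glued state has energy at least $E_0$. Collecting the estimates, we obtain
$$
\begin{aligned}
\gamma u\,\mathbb E(Mp/8+12q)+|E_0|\Pr(R=\Lambda)\le{}&u\big[C\kappa M+C_\kappa(\alpha_0+\varepsilon)M+C_\kappa\big]\mathbb Ep\\
&+C\varepsilon M^2u\,\mathbb E(p+q+1).
\end{aligned}
$$

Choose $\kappa$ so that $C\kappa\le\gamma/64$. Next choose $\alpha_0$ and $M$ so that $C_\kappa\alpha_0\le\gamma/64$ and $C_\kappa\le\gamma M/64$. Finally choose $\varepsilon$ small. All terms containing $p$ or $q$ on the right are then absorbed.

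A nonempty cluster has either $p\ge1$ or $R=\Lambda$. Since $|E_0|\ge u$, we conclude that
$$
\Pr(\mathcal C\ne\emptyset)\le CM^2\varepsilon .
$$

Suppose now that a fixed block of $Q_0$ has $r_B\le1/2$. By Lemma 6, all blocks of $Q_0^+$ are then sparse, except on an event of probability $CM^2\varepsilon$. If they are all sparse, every label in $Q_0$ is void, and $\mathcal C\neq\emptyset$. This proves the proposition. ∎

### 4.5 Proof of the theorem

Let $f(\mu)=\lim E_0/L^2$. This function is concave and nonincreasing. By (4.2), $f((1-\varepsilon)\mu_*)=0$. By Lemma 4, $E_0/L^2\le-2\varepsilon w$ at $\mu_1$. Therefore
$$
\mu_c:=\sup\{\mu:f(\mu)=0\}\in[(1-\varepsilon)\mu_*,\mu_1).
$$

First consider a translation-invariant minimizer at $\mu_1$. Combining the upper bound with (4.2) gives
$$
\langle r_c\rangle\ge(1+\varepsilon)^{-1},\qquad \langle F_c1_{N_c\ge1}\rangle\le C\varepsilon .
$$
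Since $\langle r_c\rangle\le P(N_c\ge1)+C\sqrt\varepsilon$, we have $P(N_c=0)\le C\sqrt\varepsilon$. Hence $\alpha\le4\langle Z_B\rangle\le C\sqrt\varepsilon$. Take $\varepsilon$ so small that this bound and $CM^2\varepsilon$ are both below $\alpha_0/2$.

Now fix $\mu'\in(\mu_c,\mu_1]$. For large $L$, we have $E_0\le-u$ throughout $[\mu',\mu_1]$. By Proposition 8, no translation-invariant minimizer on this interval has $\alpha\in(\alpha_0/2,\alpha_0]$.

Consider the values of $\mu$ admitting such a minimizer with $\alpha\le\alpha_0/2$, and those admitting one with $\alpha\ge\alpha_0$. These two sets are closed and cover the interval. They are disjoint, because mixtures of minimizers are minimizers and $\alpha$ is affine. The first set contains $\mu_1$, so the second is empty.

Thus $\alpha\le CM^2\varepsilon$ for every translation-invariant minimizer at every $\mu\in(\mu_c,\mu_1]$, once $L$ is large. Lemma 6 now gives
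$$
\langle Y_A\rangle\le C\kappa^2+C_\kappa M^2\varepsilon\le C'\kappa^2 . \tag{4.10}
$$
The hole density is therefore $(1+O(\kappa))\delta_*$, however close $\mu$ is to $\mu_c$. Consequently
$$\delta_c:=-f'(\mu_c+)=(1+O(\kappa))\delta_*,\qquad f'(\mu_c-)=0.$$

The relation
$$
f(\mu)=\min_\delta\,[e(\delta)-e(0)+(4+4V-\mu)\delta]
$$
shows that the minimizing densities at $\mu_c$ are exactly $[0,\delta_c]$. Since $\kappa$ can be chosen arbitrarily small, statements 1 and 2 follow.

For statement 3, average the configuration probability of a ground state over translations. The result is a minimizer, so (4.10) applies.

By (4.5), $a^2T_c\le Cwa^4=o(1)$. Also $P(N_c=0)\le\langle Y_A\rangle$. Equation (3.1) therefore bounds the average of $|\langle\sigma_i\sigma_j\rangle|$ by $C\kappa+o(1)$, both over the bonds of a cell and over all its pairs of sites. Finally, the Schwarz inequality over cells gives
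$$
4S(\mathbf k)/L^2\le\operatorname{avg}_{i,j\in c}|\langle\sigma_i\sigma_j\rangle|\le C\kappa+o(1).
$$
This completes the proof. ∎

## §5. Discussions

We first compare the theorem with ref. 2. For $J_\perp=0$ and $W/t\to0$,
$$
\delta_c=(1+o(1))\Big[\frac{W\ln(t/W)}{16\pi t}\Big]^{1/2}.
$$
The Gutzwiller value at $V=0$ is asymptotically $(W/8t)^{1/2}$. It is too small by the divergent factor $[\ln(t/W)/2\pi]^{1/2}$. A product state omits the correlations by which dilute holes avoid one another.

The discontinuity in the Gutzwiller picture is nevertheless correct at weak exchange. The hole-free Néel state has $S(\pi,\pi)/L^2=1/4$ and nearest-neighbor correlation $-1/4$. On the hole-rich side, both quantities stay small right down to the transition. No appreciable Néel correlation develops between neighbors before the phases separate.

Second, the theorem is uniform in $V\ge0$. At a fixed small exchange, even an arbitrarily large repulsion leaves $\delta_c$ within a factor $1\pm\eta$ of $\delta_*$. Increasing $V$ therefore cannot shrink the phase-separated interval to a point in this regime.

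Third, a single $J_0$ works for every ratio $J_\perp/W\ge0$. This proves, at weak exchange, the prediction of ref. 4 that arbitrarily weak anisotropy leads to phase separation. It also shows that anisotropy is unnecessary there. At the isotropic point the hole-free magnet still lies below the polarized state, so $w>0$ and $\delta_c>0$. The homogeneous regime reported in refs. 3 and 4 therefore cannot extend to $J/t\to0$. This does not conflict with their data at moderate exchange.

The result has definite limits.

- The constant $J_0$ is not optimized and is very small, because the errors decrease only logarithmically. The coupling $W/t=1$ simulated in ref. 2 is not covered.
- We have not proved superfluidity of the hole-rich phase, so the proposed mass enhancement is not decided.
- Statement 3 shows that Ising order is small. It does not show that this order vanishes exactly.
- Positivity of the ground state is essential. The antiferromagnetic transverse exchange studied in ref. 13 is outside our argument.

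## §6. Summary

We have proved phase separation next to the Mott insulator for two-component hard-core bosons with weak sign-free exchange. The energy is exactly linear on an interval of hole densities, whose length is asymptotically $[w\ln(t/w)/8\pi t]^{1/2}$. The result holds for every intersite repulsion and includes the Ising, isotropic and XY cases. The proof needs no exact knowledge of either bulk phase, because a void is refilled with a copy of the ground state itself.
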